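# A Complexity Dichotomy for Planar Holant Problems with Nonnegative Weights

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove a complexity dichotomy for Boolean Holant problems on planar graphs with nonnegative weights. The signatures may be asymmetric and of any arity, and no auxiliary signature is assumed. The one hypothesis is that the mirror image of each signature is also allowed. For every such finite set, the planar partition function is either computable in polynomial time or #P-hard. Planarity helps in two ways. The first is the FKT algorithm, applied after a holographic transformation that may alternate around each vertex. The second is a cancellation of signs governed by a finitely presented group, which occurs even for strictly positive weights. As a consequence, we classify nonnegative, reflection-closed, zero-field orientation models of all degrees on planar graphs.

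## 1 Introduction

A vertex model puts a bit on each edge of a graph and a table of weights, called a *signature*, at each vertex. Its partition function sums the product of these weights over all assignments. Matchings, the Ising model and the six- and eight-vertex models all have this form. Computing the sum for a fixed set of signatures is a *Holant problem*.

On general graphs the complexity of these problems is settled. Lin and Wang [14] treated nonnegative weights, Shao and Cai [18] real weights, and Liu, Meng and Wang [16] complex weights.

Planar graphs admit further algorithms, notably the FKT algorithm [13] and Valiant's holographic algorithms [20]. Here the published Boolean classifications are more restricted. They cover symmetric signatures [6], sets containing all equality signatures [5], and single signatures of six-vertex [7] or eight-vertex [4] form. Cai, Fan, Shao and Tang [4] present the eight-vertex theorem as a step towards planar Holant problems with asymmetric signatures, and they leave orientation models of higher degree open. The underlying question is this: *which sets of arbitrary signatures are tractable on planar graphs?*

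We answer it for nonnegative weights, when the edges at a vertex may be listed either clockwise or counterclockwise. Every such problem is in polynomial time or #P-hard (Theorem 3.1). This is the planar counterpart of the Lin–Wang theorem.

The main obstacle is that planar gadgets cannot isolate a small part of a signature. An input that has been fixed still occupies a wire, and that wire may be unable to cross its neighbors. We keep such wires in place and cancel them against their mirror images. A second obstacle appears in zero field, where the model can consist of two copies of one Ising model. There we show that certain partition functions are perfect squares, and obtain hardness from their square roots.

We make no claim for sets that are not closed under reflection. Apart from Theorem 4.1, which allows real weights, we also use nonnegativity. Thus our theorem does not subsume the complex-weighted results of [4, 6, 7].

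## 2 Preliminaries

### 2.1 Definitions and notations

A *signature* of arity $n$ is a function on $\{0,1\}^n$ with algebraic values. We discard zero signatures and those of arity zero. A *planar grid* over $\mathcal F$ is a plane multigraph with a signature from $\mathcal F$ at each vertex, whose inputs are the incident edges in counterclockwise order. The problem $\text{Pl-Holant}(\mathcal F)$ asks for
$$\sum_{\sigma:E\to\{0,1\}}\ \prod_v f_v(\sigma|_{E(v)}).$$
A *solution* is an assignment of nonzero weight. Sums of bits are taken modulo 2, and $\bar x$ is the complement of $x$.

The *mirror* of $f$ is $f^\dagger(x_1,\dots,x_n)=\overline{f(x_n,\dots,x_1)}$. A set is *reflection-closed* if it is closed under $\dagger$. A *corner* is the gap between two cyclically consecutive inputs.

A signature with $n$ inputs on top and $n$ on the bottom is an *operator on $n$ wires*. Gluing $f$ to $f^\dagger$ along all inputs outside an interval gives a positive semidefinite operator, the *density* of $f$ on that interval. This is the mating gadget used in [18]. *Capping* two consecutive inputs means joining them by an edge.

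We also use the following terms.

- A *pinning* fixes some inputs to constants.
- Two inputs are *tied* if their sum is constant on the support.
- A *flip of size $d$* is a pinning with $d\ge1$ free inputs whose support is two complementary words. By induction on distance, any two support words are joined by a sequence of flips.
- A signature is *irreducible* if it is not a tensor product across any partition of its inputs.
- A $2\times2$ matrix is *monomial* if it is invertible and diagonal or antidiagonal.
- A *link* with matrix $K$ is a 4-ary signature that equals $K(x_1,x_3)$ when $x_1+x_2=c$ and $x_3+x_4=c'$, and vanishes otherwise. Here $c,c'$ are constants.

Let $X=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$, $Z=\operatorname{diag}(1,-1)$, $J=XZ$ and $H=(X+Z)/\sqrt2$. We write $Tf$ for $T^{\otimes n}f$. A real orthogonal $T$ preserves Holant values and mirrors.

### 2.2 Gadget construction and interpolation

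The next lemma extends interpolation with matrix groups, as in [9].

**Lemma 2.1.** Let $g$ have arity $n$, and let $A_1,\dots,A_k$ be operators on $n$ wires. Let $h$ be an algebraic point in the Zariski closure of the set of vectors $c\,wg$, where $c\in\mathbb C$ and $w$ is a product of the $A_i$. If a finite set $S$ contains $g$ and the $A_i$, then $\text{Pl-Holant}(S\cup\{h\})\le_T^p\text{Pl-Holant}(S)$.

*Proof.* If $h$ occurs $m$ times, the value is a linear function of $h^{\otimes m}$. At $(wg)^{\otimes m}$, that function is the value of a planar grid over $S$. These tensors lie in a symmetric power of dimension $m^{O(1)}$.

Start from the empty product, and extend a listed product by one factor whenever this enlarges the span. After polynomially many steps the span is invariant under every $A_i^{\otimes m}$. It contains $h^{\otimes m}$, because a homogeneous polynomial vanishing at all $wg$ vanishes at $h$. Linear algebra over a fixed number field expresses the required value through oracle answers. ∎

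Fix a real reflection-closed set $\mathcal F$. Call a signature *available* if it arises from $\mathcal F$ and the plain wire by planar gadgets, algebraic scalars and Lemma 2.1. The definition gives three facts.

- Any finite set of available signatures can be added without changing the complexity.
- Mirrors of available signatures are available.
- Every available signature lies in the Zariski closure of the scalar multiples of gadget signatures.

In particular, all algebraic elements of the closed group generated by available invertible operators are available. We often use that two maximal tori of $\mathrm{SL}_2$ with no common eigenvector generate $\mathrm{SL}_2$.

### 2.3 Tractable signature sets

We use the following standard classes.

- $\mathscr T$ consists of tensor products of unary and binary signatures.
- $\mathscr A_+$ consists of positive multiples of indicators of affine subspaces of $\mathbb Z_2^n$.
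- $\mathscr P$ consists of products of unary functions, equalities and disequalities. A $2\times2$ matrix lies in $\mathscr P$ exactly when it is singular or monomial.
- $\mathscr M$ is the class of matchgate signatures.

The first three are tractable on all graphs, and $\mathscr M$ is tractable on planar graphs.

**Definition 2.2.** A set $\mathcal F$ is *$\mathscr M$-transformable* if $T^{-1}\mathcal F\subseteq\mathscr M$ and $T^{\mathsf T}T\in\mathscr M$ for some invertible $T$.

It is *alternately $\mathscr M$-transformable* if all arities are even and, for some invertible $T$ and $T'=(T^{-1})^{\mathsf T}$, every $f\in\mathcal F$ satisfies
$$(T\otimes T'\otimes T\otimes\cdots)f\in\mathscr M,\qquad (T'\otimes T\otimes T'\otimes\cdots)f\in\mathscr M .$$

A real set has *planar product type* if $f^2\in\mathscr P$ for each member $f$ (squared entrywise), and on every planar grid the weight, as a function of the edge bits, lies in $\mathscr P$.

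**Lemma 2.3.** Each of these conditions makes $\text{Pl-Holant}(\mathcal F)$ tractable.

*Proof.* The first case is Valiant's algorithm [20].

In the second, color the faces black and white, and orient each edge with black on its left, as in [4, 10]. Heads and tails alternate around every vertex. Applying $T$ at tails and $T'$ at heads preserves the value and gives a matchgate grid.

In the third, the supports impose only constants and ties. If these are consistent, the nonconstant edges fall into *clusters*, each carrying one free bit. The weight is a product of unary functions of these bits. Evaluating it at one solution and at its single-cluster changes determines the sum. ∎

**Remark.** Planar product type is strictly more general than $\mathscr P$. Take diagonal binary signatures, the equality $=_4$, and the signed crossing $[x_1=x_3][x_2=x_4](-1)^{x_1x_2}$. Clusters have even degree at each vertex, so two of them cross an even number of times and the signs cancel. This is the phenomenon found for the six-vertex model in [7]. Scaling every input by $\operatorname{diag}(1,\epsilon)$ and applying $H$ turns this example into a strictly positive one.

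The condition has a finite algebraic description. Suppose $f^2\in\mathscr P$ for all $f$ in a real reflection-closed set. Take involutions $g_c$, for $c\in\{0,1\}^3$, and a central involution $z$. For all $f$ and all $\alpha,\beta,\gamma\in\operatorname{supp}f$, impose the relation
$$\prod_i g_{\alpha_i\beta_i\gamma_i}=z^\eta,\qquad(-1)^\eta=\operatorname{sign}\big(f(\alpha)f(\beta)f(\gamma)f(\alpha+\beta+\gamma)\big).$$
A planar grid with three solutions is a closed picture over this presentation. By van Kampen's lemma, in the form used in [19], the set has planar product type exactly when $z\ne1$. We do not know whether this is decidable, and the proofs below do not use this description.

### 2.4 Known results and basic lemmas

**Theorem 2.4.** The following problems are #P-hard.

1. Planar #CSP with the unary function $(1,2)$ and any fixed binary function outside $\mathscr P$ [5].
2. Computing $\sum_{s:V\to\{0,1\}}2^{\operatorname{cut}(s)}$ on general graphs [3].
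3. Counting weighted homomorphisms from planar graphs to a fixed symmetric nonnegative matrix of order 4 with connected, nonbipartite support, unless a simultaneous permutation puts it in the form $aa^{\mathsf T}\otimes\bigotimes_i\left[\begin{smallmatrix}1&\rho_i\\\rho_i&1\end{smallmatrix}\right]$ with $a$ and all $\rho_i$ positive [15, Theorem 1.1].

We need the following facts about matchgates [2, 8, 11].

**(M1)** The class $\mathscr M$ is closed under planar gadgets, pinning, complementing an input, and diagonal weights. Its members have support of constant parity. For arity at most three this suffices. For arity four, write $g=\sum_jg_j$ with $g_j\in\Lambda^j\mathbb C^4$. The further condition is $\operatorname{Pf}(g_2)=g_0g_4$ for even parity, and $g_1\wedge g_3=0$ for odd parity.

**(M2)** A matchgate that is nonzero at $\alpha$ is determined by its values at distance 0 and 2 from $\alpha$. The values at distance 2 can be prescribed freely.

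**(M3)** Nonzero matchgates are the pure spinors (Gaussian states) of the Jordan–Wigner operators. Up to scalars, the even ones form the orbit of $\delta_{0\cdots0}$ under the group generated by the $e^{tZ_i}$ and $e^{tX_iX_{i+1}}$.

The next lemma is a form of the Popescu–Rohrlich theorem [17], which Backens [1] brought to Holant problems.

**Lemma 2.5.** Let $f$ be irreducible and $i\ne j$. Contracting the other inputs with generic vectors $(1,z_k)$ gives an invertible matrix.

*Proof.* Write the generating polynomial of $f$ as $p=A+Bz_i+Cz_j+Dz_iz_j$, and suppose $AD=BC$. If $D\neq0$, then $Dp=(C+Dz_i)(B+Dz_j)$. If $D=0$, then $p$ omits $z_i$ or $z_j$. In both cases no irreducible factor of $p$ involves both variables. Factors of a multiaffine polynomial have disjoint variables, so $f$ is reducible. ∎

The following local test is a version of a theorem of Wenzel [21].

**Lemma 2.6.** If all flips of $f$ have size 2, and all pinnings with four free inputs are matchgates, then $f\in\mathscr M$.

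*Proof.* The support has constant parity. Take a counterexample of least arity $n\ge5$, and complement inputs so that $f(0)\ne0$. Let $m$ be the matchgate agreeing with $f$ in weights 0 and 2. By minimality and (M2), $f$ and $m$ agree whenever some input is 0. So $f=m+c\,\delta_{1\cdots1}$ with $c\ne0$, and $n\ge6$ is even.

There is a support word $\beta$ of weight 2, since otherwise $f$ is a flip of size $n$. Pin an input with $\beta_i=1$ to 1. The two resulting matchgates agree within distance 2 of $\beta$, so they are equal. Hence $c=0$, a contradiction. ∎

**Lemma 2.7.** Let $g\notin\mathscr M$ be 4-ary with support of constant parity. Consider the operators on inputs $(1,2)$, $(2,3)$ or $(3,4)$ that act by $\mathrm{SL}_2$ on $\operatorname{span}\{01,10\}$ and fix $00$ and $11$. Some product of them turns $g$ into a link with invertible matrix.

*Proof.* They generate the action of $\mathrm{SL}_4$ on $\Lambda\mathbb C^4$. For even parity, bring $g_2$ to the form $\lambda e_1\wedge e_2+\mu e_3\wedge e_4$. This gives a link with determinant $g_0g_4-\lambda\mu\ne0$. For odd parity, $g_1\wedge g_3\neq0$, so we can make $g_1$ a multiple of $e_1$ and $g_3$ a multiple of $e_2\wedge e_3\wedge e_4$. ∎

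**Lemma 2.8.** Let $\mu$ be a probability measure on $\{0,1\}^m$. Suppose that every defined conditional probability $\mu(y_j=0\mid y_S=0)$ lies in $\{0,\frac12,1\}$. Then $\mu$ is uniform on an affine subspace.

*Proof.* By induction this holds for all proper marginals. If one of them satisfies a nontrivial affine equation, some coordinate is an affine function of the others, and we are done. Otherwise all proper marginals are uniform, so $\mu(y)=2^{-m}(1+\theta(-1)^{|y|})$. The hypothesis gives $\theta\in\{0,\pm1\}$. ∎

We also use the following observation.

**(F)** If $f\ge0$ and $Hf$ has constant modulus on its support, then $f\in\mathscr A_+$.

Indeed, that support contains $0$, so all Fourier coefficients of the measure $f/\sum f$ lie in $\{0,\pm1\}$.

## 3 Main Theorem and Proof Outline

**Theorem 3.1.** Let $\mathcal F$ be a finite reflection-closed set of nonnegative algebraic signatures. Then $\text{Pl-Holant}(\mathcal F)$ is #P-hard except in the following cases, where it is computable in polynomial time.

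1. $\mathcal F\subseteq\mathscr T$.
2. $\mathcal F\subseteq\mathscr A_+$.
3. $O\mathcal F$ has planar product type for some real orthogonal $O$.
4. $\mathcal F$ is $\mathscr M$-transformable.
5. $\mathcal F$ is alternately $\mathscr M$-transformable.

In an orientation model, the two ends of each edge receive opposite bits. This problem is written $\text{Pl-Holant}(\ne_2\mid\mathcal F)$.

**Corollary 3.2.** Let $\mathcal F$ be a finite reflection-closed set of nonnegative algebraic signatures of even arity, each satisfying $f(\bar x)=f(x)$. Then $\text{Pl-Holant}(\ne_2\mid\mathcal F)$ is tractable or #P-hard, according to Theorem 3.1 applied to the signatures $f(x+0101\cdots)$.

From now on we assume that $\text{Pl-Holant}(\mathcal F)$ is not #P-hard, and derive one of the five conditions. A nonnegative orthogonal matrix is a permutation matrix, so the following three cases are exhaustive.

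**Case I.** Some nonnegative available binary $B$ has $BB^{\mathsf T}$ invertible and not scalar. This supplies an external field, and we classify by the sizes of flips.

**Case II.** Case I fails, and some nonnegative available binary has rank one. We obtain condition 1 or 2.

**Case III.** Every nonnegative available binary is a multiple of $I$ or $X$. We use the spectra of operators on two wires to distinguish an affine regime, an Ising regime, and a regime of two equal Ising layers.

## 4 Case I: An External Field

This case does not need nonnegativity.

**Theorem 4.1.** Let $\mathcal F$ be finite, real and reflection-closed, with $\text{Pl-Holant}(\mathcal F)$ not #P-hard. Suppose a real binary $B$ is available and $BB^{\mathsf T}$ is invertible and not scalar. Then $\mathcal F\subseteq\mathscr T$, or some real orthogonal transform of $\mathcal F$ has planar product type or lies in $\mathscr M$.

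Work in an orthonormal eigenbasis of $BB^{\mathsf T}$. By Lemma 2.1, all diagonal binaries are available.

A *letter* is a real unit vector $v$ with $vv^{\mathsf T}$ available. Both basis vectors are letters. Call $g$ *padded* if inserting some letters into its corners, as unary tensor factors, gives an available signature.

Pinning a padded signature, or contracting an input with a letter, gives a padded signature. So does gluing it to its mirror along consecutive inputs, with any available binaries on the glued wires. In such a gluing, the letters between and next to the glued inputs meet their mirror copies and cancel.

### 4.1 Links and equalities

**Lemma 4.2.** The matrix $K$ of a padded link lies in $\mathscr P$. If it is monomial, then $=_4$ is available. In particular, $=_4$ is available if a padded signature has a flip of size at least 3.

*Proof.* Glue the link to its mirror along inputs 3 and 4, with positive weights. This gives a link with matrix $L=KDK^*$, where $D$ is any positive diagonal matrix. Its inputs are $1,2,2',1'$, and only the corners $(1,2)$ and $(2',1')$ contain letters.

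Glue this to its own mirror along $1',1$. All letters cancel. We obtain an available diagonal operator on two wires with entries $|L(a,b)|^2$, up to complementing indices.

If $K\notin\mathscr P$, choose $D$ so that the positive definite matrix $L$ is not diagonal. Then $|L|^2\notin\mathscr P$. Represent each variable of a planar #CSP instance by a circle of wire. The diagonal operator imposes $|L|^2$ between neighboring circles, and diagonal binaries impose unary weights. This contradicts Theorem 2.4(1).

If $K$ is monomial, the operator is a weighted $=_4$. Finally, the density of a flip of size at least 3 on two consecutive inputs is a link with monomial matrix. ∎

A *W-signature* is a ternary signature with support $\{100,010,001\}$, up to complementing inputs.

**Lemma 4.3.** Suppose that $=_4$ is available, or that all flips of padded signatures have size 2 and no W-signature is padded. Then $|g|^2\in\mathscr P$ for every padded $g$.

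*Proof.* Let $R$ be the density of a padded signature on two consecutive inputs, and let $K(a,b)=R(ab,ab)$. We first show $K\in\mathscr P$.

If $=_4$ is available, attach it to the two ends of each wire of $R$. This gives a padded link with matrix $K$, and Lemma 4.2 applies.

Under the second hypothesis, $R$ preserves the *sectors* $\operatorname{span}\{00,11\}$ and $\operatorname{span}\{01,10\}$. If $R$ is diagonal, it is a link. If it vanishes on a sector, then $K\in\mathscr P$ directly. Otherwise an off-diagonal entry in one sector, together with a diagonal entry in each sector, gives three support words at pairwise distance 2. Pin the input on which they agree. A limit of diagonal weights removes the possible fourth word and leaves a padded W-signature, which is excluded.

Now suppose $|g|^2\notin\mathscr P$. It has an irreducible factor whose inputs are not all tied. Pin the other inputs, and choose two consecutive inputs that are not tied. Put generic positive weights on the remaining ones. By Lemma 2.5 the resulting $K$ is invertible. It is not monomial, a contradiction. ∎

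**Lemma 4.4.** If a W-signature is padded, then every operator that acts by $\mathrm{SL}_2$ on $\operatorname{span}\{00,11\}$ and fixes $01$ and $10$ is available.

*Proof.* Rescale the three values to 1, and take the density $R$ on inputs 1 and 2. Pinning input 3 suitably gives a padded monomial binary with the same letters in the corner $(1,2)$.

Attach the mirror of this binary to the top of the first wire of $R$, and the binary itself to the bottom. The letters between the wires cancel. The new letters on the left cancel each other. So, up to complementing wires, the operator
$$|00\rangle\langle00|+(|01\rangle+|10\rangle)(\langle01|+\langle10|)$$
is available without padding.

Rotate it by a quarter turn to get $N$. On $\operatorname{span}\{00,11\}$, the matrix of $N$ has three entries 1 and one entry 0. On the other sector it is a permutation. Hence $NN^{\mathsf T}$ is invertible, has no zero entry in the first sector, and is the identity on the second. Diagonal binaries give the diagonal torus of the required $\mathrm{SL}_2$. This torus and its conjugate by $NN^{\mathsf T}$ generate the group. ∎

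This group contains the *signed crossing*
$$|x,y\rangle\mapsto(-1)^{xy}|\bar y,\bar x\rangle .$$

### 4.2 Proof of Theorem 4.1

**Some padded signature has a flip of size 1.** Diagonal weights then make every real algebraic unit vector a letter. The irreducible factors of members of $\mathcal F$ are padded, by pinning.

Suppose first that all padded invertible binaries are monomial. By Lemma 2.5, all inputs of each irreducible factor are tied. Hence $\mathcal F\subseteq\mathscr P$.

Otherwise some padded invertible binary $K$ is not monomial. For suitable $D$, the available matrix $KDK^*$ is invertible and has no zero entry. So all binaries are available.

Suppose $\mathcal F\not\subseteq\mathscr T$. By Lemma 2.5, generic contraction of one input preserves irreducibility, so some irreducible ternary signature is padded. Invertible binaries on its inputs turn it into $=_3$ or a W-signature [12]. In the second case, contract the input $y$ of the signed crossing with $(1,1)/\sqrt2$, and apply $H$ to the input $\bar y$. This gives a flip of size 3.

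In both cases $=_4$ is available. The binary $\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$ now contradicts Lemma 4.3. Thus $\mathcal F\subseteq\mathscr T$.

**There is no flip of size 1 and no padded W-signature.** By Lemmas 4.2 and 4.3, $f^2\in\mathscr P$ for all $f\in\mathcal F$. Suppose the weight on some planar grid is not a product over its clusters. Then we can fix all but two clusters $A,B$ so that the remaining $2\times2$ table $K$ of nonzero weights is invertible. Enforce these values by projectors on all edges outside $A\cup B$.

Some vertex meets both $A$ and $B$, since otherwise $K$ has rank one. At this vertex, choose an $A$-edge and a $B$-edge separated only by fixed edges. Cut these two edges and the fixed edges between them. The ends of the fixed edges become letters.

If $=_4$ is available, attach it to the two ends of each of the two chosen edges. If not, all flips have size 2, so each cluster is a single closed trail and those ends are already tied. Either way we get a padded link with matrix $K\notin\mathscr P$, contradicting Lemma 4.2. So $\mathcal F$ has planar product type.

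**There is no flip of size 1, and a W-signature is padded.** By Lemmas 4.2 and 4.3, all flips have size 2. The only letters are the basis vectors, up to sign. The signed crossing therefore moves any letter across any wire, at the cost of complementing that wire and changing a diagonal sign.

Let $g$ be padded and 4-ary. Move all its letters into the corner $(4,1)$, which does not affect membership in $\mathscr M$. After we relabel inputs 2 and 4 by their complements, Lemma 4.4 supplies the operators of Lemma 2.7.

If $g\notin\mathscr M$, we obtain a padded link with invertible matrix. By Lemma 4.2 it is monomial, so it is a flip of size 4. This is impossible. Lemma 2.6 now gives $\mathcal F\subseteq\mathscr M$. ∎

## 5 Case II: A Binary Signature of Rank One

Here every nonnegative available binary has rank at most one or is a multiple of $I$ or $X$. Let $U\neq\emptyset$ be the set of nonnegative unit vectors $u$ with $uu^{\mathsf T}$ available.

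Contract some inputs of $f\in\mathcal F$ with a vector $u\in U$. Each one-wire density of the result is nonnegative and available. Hence it is scalar, or a multiple of $vv^{\mathsf T}$ with $v\in U$.

**Lemma 5.1.** If $U\subseteq\{(1,0),(0,1),(1,1)/\sqrt2\}$, then $\mathcal F\subseteq\mathscr A_+$.

*Proof.* Fix $u\in U$, and write $f$ in the orthonormal basis $(u,u^\perp)$. For the measure proportional to $f^2$, each probability in Lemma 2.8 is $\frac12$ or $\langle u,v\rangle^2$ with $v\in U$. So it lies in $\{0,\frac12,1\}$. Apply that lemma, and use (F) if $u=(1,1)/\sqrt2$. ∎

**Lemma 5.2.** Otherwise $\mathcal F\subseteq\mathscr T$.

*Proof.* By symmetry, assume $u=(p,q)\in U$ with $p>q>0$. Among members of $\mathcal F$ and their contractions with $u$, suppose $g\notin\mathscr T$ has least arity $n\ge3$. It has no unary factor, so all its one-wire densities are scalar.

Let $B_{ij}$ be its contraction at all inputs except $i,j$. This has rank one or is a multiple of a permutation matrix.

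Suppose the latter holds. Since $u>0$, the inputs $i,j$ are tied. Let $g'\in\mathscr T$ be the contraction at $i$. On the support, $g=g'/u(x_i)$. As $g\notin\mathscr T$, the input $j$ lies in an irreducible binary factor of $g'$. That factor is proportional to some $B_{jk}$, hence to a permutation matrix. Then $g$ has a ternary factor with two support words of weights $1/p$ and $1/q$. Its one-wire density is not scalar, a contradiction.

So all $B_{ij}$ have rank one. Each contraction of $g$ at one input is then a product of unary signatures, and these unaries agree up to scalars. After scaling, in the basis $(u,u^\perp)$,
$$g=\bigotimes_i(1,\tau_i)+c\,\delta_{1\cdots1}.$$
The two slices at each input are orthogonal and have equal norms. With $N=\prod_j(1+\tau_j^2)$, this gives
$$c^2=N,\qquad \frac{N\tau_i^2}{1+\tau_i^2}=-c\prod_j\tau_j .$$
Thus the numbers $s_i=|\tau_i|/\sqrt{1+\tau_i^2}<1$ satisfy $s_i^2=\prod_js_j$. As $n\ge3$, they all vanish.

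Hence $g=u^{\otimes n}\pm(u^\perp)^{\otimes n}$, where $u^\perp=(-q,p)$. In the standard basis, nonnegativity at $1\cdots1$ forces the plus sign. The value at $01\cdots1$ is then $pq^{n-1}-qp^{n-1}<0$, a contradiction. ∎

## 6 Case III: Zero Field

Now every nonnegative available binary is a multiple of $I$ or $X$. By Zariski closure, every one-wire density of an available signature is scalar.

All arities in $\mathcal F$ are even. Indeed, a cyclic word of odd length at least 3 has two adjacent equal bits. So capping would reduce a nonnegative signature of odd arity to a nonzero unary $u$, and $uu^{\mathsf T}$ would be available.

### 6.1 Signatures of arity four

**Lemma 6.1.** Every nonzero available 4-ary signature is an eigenvector of $X^{\otimes4}$ and $Z^{\otimes4}$.

*Proof.* The condition is Zariski closed, so assume $g\ge0$. As one-wire densities are diagonal, no two support words are at distance 1.

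Suppose two support words have different parities. They agree in exactly one position, say the first. Neither has equal bits in positions $2,3$ or in positions $3,4$, since capping there would give a binary with support words at distance 1. So the words are $(a,\bar a,a,\bar a)$ and $(a,a,\bar a,a)$.

Cap inputs 1 and 2. The result is nonzero at $(\bar a,a)$, hence also at $(a,\bar a)$. So some $(c,c,a,\bar a)$ is in the support. It is at distance 1 from the first word, a contradiction.

Thus the matrix of $g$ consists of two $2\times2$ blocks. Scalar one-wire densities force equal row norms and equal column norms within each block. A nonnegative block with these properties has the form $\left[\begin{smallmatrix}p&q\\q&p\end{smallmatrix}\right]$. Hence $g(\bar x)=g(x)$. ∎

For $P\in\{I,X,Z,J\}$, let $|P\rangle$ be the binary signature $P/\sqrt2$. These four vectors are orthonormal. The operator $Q\otimes Q$ acts on $|P\rangle$ by $+1$ if $P$ and $Q$ commute, and by $-1$ otherwise. By Lemma 6.1, every available positive semidefinite operator on two wires is diagonal in this basis. Call it a *test operator* if it is also nonzero and entrywise nonnegative.

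**Lemma 6.2.** No test operator has rank 3. One of rank 4 is proportional to
$$(I+a\,P\otimes P)(I+b\,Q\otimes Q),\tag{1}$$
with distinct $P,Q\in\{X,Z,J\}$ and $|a|,|b|<1$.

*Proof.* Index $I,X,Z,J$ as $P_s$ for $s\in\mathbb Z_2^2$, so that $P_sP_{s'}=\pm P_{s+s'}$. Write $\rho=\sum_sw_s|P_s\rangle\langle P_s|$.

Given a connected plane graph, put $\rho$ on each edge, with its top and bottom facing the two adjacent faces. Join consecutive wires around every face. Expanding assigns a label in $\mathbb Z_2^2$ to each edge, and a trace to each face. All traces are nonzero exactly when the labels have the form $s_u+s_v$ for some vertex labeling $s$.

Replace the matrix on $uv$ by $P_{s_u}^{\mathsf T}P_{s_v}$. Any sign change occurs twice and cancels. Each face product now telescopes to $I$. So the value is a known constant times the homomorphism partition function of the matrix $(w_{s+s'})$.

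Apply Theorem 2.4(3). It excludes exactly three nonzero weights. For four nonzero weights the diagonal is constant, so the weights are proportional to $1,\rho_1,\rho_2,\rho_1\rho_2$ in some order. This is (1). ∎

The *series composition* of two test operators joins the right wire of the first and the left wire of the second into a circle. Up to a scalar, it multiplies their coefficients of each $P\otimes P$.

**Lemma 6.3.** One of the following holds.

1. Every test operator is a multiple of a projector.
2. For $P=X$ or $P=Z$, all operators $sI+t\,P\otimes P$ are available.
3. There is an ordering $P,Q,C$ of $X,Z,J$ with the following property. Let $h_\tau$ have eigenvalues $1,\tau,\tau,\tau^2$ on $|I\rangle,|P\rangle,|Q\rangle,|C\rangle$, and let $h_\infty=|C\rangle\langle C|$. All $h_\tau$ are available, and every test operator is a multiple of some $h_\tau$ with $\tau\in[0,\infty]$.

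*Proof.* Assume that 1 and 2 fail. No test operator is proportional to $I+tP\otimes P$ with $0<|t|<1$. For $P=J$ this operator has negative entries, and otherwise interpolation gives statement 2.

Suppose a test operator has rank 2 and unequal nonzero eigenvalues $w,w'$. Its quarter turn is $N=wP_s\otimes P_s+w'P_{s'}\otimes P_{s'}$, up to a scalar. Then
$$NN^{\mathsf T}=(w^2+w'^2)I+2ww'\,P_{s+s'}\otimes P_{s+s'}$$
has the excluded form. So some test operator $h$ has the form (1) with $ab\ne0$.

Suppose $|a|\ne|b|$ for such an operator. Series composition gives the parameters $(a^k,b^k)$. The ratio $\operatorname{artanh}(a^k)/\operatorname{artanh}(b^k)$ tends to 0 or infinity in modulus. Two of these operators therefore generate a Zariski-dense subgroup of the torus of operators $e^{\alpha P\otimes P+\beta Q\otimes Q}$. This gives statement 2.

If $a=-b$, multiplying $h$ by its series square gives unequal moduli, which is again impossible. So $a=b$ always, and interpolation gives all $h_\tau$.

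A second nonscalar operator of rank 4 must use the same pair $\{P,Q\}$. Otherwise the logarithm of its product with a suitable power of $h$ would involve all three of $X,Z,J$, contrary to (1).

The nonnegative projectors of rank 2 are $(I\pm Z\otimes Z)/2$ and $(I+X\otimes X)/2$. After series composition we may take the plus sign. The product with $h$ then has rank 2 and unequal eigenvalues, which was excluded.

The nonnegative projectors of rank 1 are $h_0$ and $|X\rangle\langle X|$. The latter, attached to the two ends of one wire of $h$, conjugates that wire by $X$. This makes $a=-b$ unless $C=X$. If $C=X$, it is $h_\infty$. ∎

### 6.2 All test operators are multiples of projectors

**Lemma 6.4.** In case 1 of Lemma 6.3, $\mathcal F\subseteq\mathscr A_+$.

*Proof.* Fix $f\in\mathcal F$, and put $y_j=x_j+x_{j+1}$ for $j<n$. We show that, for the measure proportional to $f^2$ in the standard or Hadamard basis, conditioning on any event $y_S=0$ of positive probability has two properties:

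- each $y_j$ is constant or unbiased;
- $x_1$ is unbiased.

By inclusion–exclusion, $x_1$ is then independent of $y$. Lemma 2.8 and (F) finish the proof.

Suppose some test operator has rank 2. Then $\Pi=(I+P\otimes P)/2$ is available for $P=Z$ or $P=X$. Use the eigenbasis of $P$. Conditioning on $y_S=0$ amounts to applying $\Pi$ at those corners. The densities of the resulting signature on two wires are multiples of projectors of rank 1, 2 or 4. Its densities on one wire are scalar. Both properties follow.

Suppose there is no test operator of rank 2. Consider any planar grid of positive value with a distinguished vertex labeled $f$. Cutting its first edge gives a multiple of $I$, so $x_1$ is unbiased.

If $y_j$ is not constant, the edges at inputs $j,j+1$ are distinct. Cut them to obtain a nonnegative operator $g$ from the two inputs to the two far ends. Its diagonal has nonzero entries of both parities. By Lemma 6.1, the whole diagonal is nonzero and $gg^{\mathsf T}$ has rank at least 2. Hence $gg^{\mathsf T}$ is scalar, and $g$ is a multiple of the identity.

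So $y_j$ is unbiased. Moreover, by nonnegativity, every solution of the cut network agrees at the two ends of each cut edge. Join the two inputs to each other, and join the two far ends to each other. The solutions of this new planar grid are exactly the old solutions with $y_j=0$, with the same weights.

Start from $f$ glued to $f^\dagger$, and repeat this step for the corners in $S$. ∎

### 6.3 An Ising coupling

Assume case 2 of Lemma 6.3, and work in the standard or Hadamard basis in which $P$ is diagonal. We may put arbitrary weights on the sum of two adjacent bits, and in particular pin that sum.

Every $f\in\mathcal F$ satisfies $f(\bar x)=\pm f(x)$, with a sign depending only on $f$. To see this, pin all adjacent sums. Scalar densities give $|f(\bar x)|=|f(x)|$, which suffices in the standard basis. In the Hadamard basis, compare $0\cdots0$ with $1\cdots1$. Equality of moduli forces the original nonnegative signature to have support of constant parity, which gives the claim.

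A *block* is a nonempty word $w$. It stands for adjacent wires carrying $w$ or $\bar w$, which are its values 0 and 1. A *block signature* is an available signature supported on concatenations of given blocks, viewed as a function $g(b_1,\dots,b_r)$ of their values, with $g(\bar b)=\pm g(b)$.

Its *corner function* is $\tilde g(y)=g(b)$, where $b_1=0$ and $y_i=b_i+b_{i+1}$ cyclically. We set $\tilde g(y)=0$ when $y$ has odd weight. We can weight each $y_i$ arbitrarily. Pinning $y_i$ merges two blocks. In this subsection, flips refer to corner functions, so their sizes are even.

The *flux* of a word is
$$\varphi(w)=\sum_i(-1)^{i+w_i}.$$
Caps and pins let us delete or insert two adjacent equal bits in a block. Hence blocks with equal $|\varphi|$ can be converted into each other, possibly exchanging their two values. A block of flux 0 converts to the block $00$, which we call a *bus*.

**Lemma 6.5.** Every flip of a block signature has size 2.

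*Proof.* A larger flip gives a signature whose blocks have values $a,b,a,b,\dots$, with $a,b$ free. Glue it to its mirror along all but three consecutive blocks. Pin each of the two outer remaining blocks equal to its mirror copy. This gives four blocks with values $a,b,a,b$, in which the $a$-blocks have flux 0.

Repeat this, gluing along one $a$-block. All four blocks now have flux 0. The weight is a positive function of $a+b$, which a corner weight cancels. Thus two buses can cross.

Equalities of any number of buses and Ising couplings between buses are also available. This contradicts Theorem 2.4(2). ∎

Call a block *good* if the operator $I+tX$ on its value is available for some $t\neq0$. Corner weights then give all $t$, and also $X$ itself.

Both blocks of a flip of size 2 are good: rescale the flip to have unequal real weights, and take its density on that block. Also, for each support word of $f\in\mathcal F$, the whole word is a good block. Indeed, pin all corners of $f$ and place the result beside its mirror to obtain a flip.

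The fluxes of good blocks form a group $k\mathbb Z$, with $k\ge0$. A bus is good, and complementing a word negates its flux. For sums, apply $I+tX$ to two adjacent good blocks and pin the corner between them, obtaining $I+t^2X$.

Applying $X$ to a good part of a block changes the flux by any desired multiple of $2k$. Consequently, blocks can be converted into each other whenever their fluxes agree up to sign modulo $2k$.

**Lemma 6.6.** Suppose a signature with four blocks has $b_1=b_3$ on its support. Then its matrix $K(b_2,b_4)$ at $b_1=0$ is singular.

*Proof.* A monomial $K$ is a flip of size 4. If $K$ is invertible and not monomial, block 2 has a flip and is good. The operators $I+tX$ and the corner weights generate $\mathrm{GL}_2$ on $b_2$. So we can make $K$ monomial, again contradicting Lemma 6.5. ∎

**Lemma 6.7.** Let $g$ be obtained from a member of $\mathcal F$ by pinning all but four corners. If $\tilde g$ has no constant input, then, after rotating and relabeling, one of the following holds.

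- **(a)** All blocks are good, and $\tilde g\in\mathscr M$.
- **(b)** $g$ has the form in Lemma 6.6, and $\tilde g\in\mathscr M$.
- **(c)** The support is $b_1+b_2+b_3+b_4=0$, and every block has $2\varphi\equiv k\pmod{2k}$, with $k>0$. Put $K(a,b)=g(a,a+b,b,0)$. Then
$$\kappa=\frac{K(0,0)K(1,1)}{K(0,1)K(1,0)}\in\{1,-1\}.$$

The sign $\kappa$ is the same for all signatures in (c), and $\tilde g\in\mathscr M$ when $\kappa=-1$.

*Proof.* A flip on adjacent corners requires the block between them to be good. A flip on opposite corners requires $\varphi_i\pm\varphi_{i+1}\in k\mathbb Z$ for the two blocks on each side. The total flux lies in $k\mathbb Z$, so exactly three good blocks is impossible. If exactly one block is good, or exactly two adjacent ones, some corner belongs to no flip and is constant. Three possibilities remain.

*All blocks are good.* We have the operators $I+tX_iX_{i+1}$ on the corner variables, and all diagonal weights. Conjugating the diagonal torus of the sector $\{01,10\}$ by these operators gives the operators of Lemma 2.7. If $\tilde g\notin\mathscr M$, that lemma contradicts Lemma 6.6.

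*Exactly two opposite blocks are good.* The only flips are those of these two blocks. This gives (b), where singularity of $K$ is the matchgate condition.

*No block is good.* Only opposite corners flip, so after relabeling the support lies in $\sum b_i=0$.

Take two such signatures $g,g'$ whose fourth blocks can be converted into each other. Glue $g$ to the mirror of $g'$ along this block. Pin the first blocks equal and the third blocks equal. The second blocks are then tied. Lemma 6.6 shows that the entrywise product of $K$ and $\overline{K'}$ is singular. Both matrices are real here.

Take $g'=g$. Since no corner is constant, $K$ has full support, and $\kappa^2=1$. Each opposite flip now occurs for both values of the other. So both $\varphi_i+\varphi_{i+1}$ and $\varphi_i-\varphi_{i+1}$ lie in $k\mathbb Z$. As no block is good, $k>0$ and $2\varphi_i\equiv k\pmod{2k}$.

Any two blocks with such fluxes can be converted into each other. The gluing therefore applies to any $g,g'$ in (c), and gives $\kappa\kappa'=1$. Finally, $\tilde g$ is supported on words $(b,a,b,a)$, where the matchgate identity reads $\kappa=-1$. ∎

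**Lemma 6.8.** In case 2 of Lemma 6.3, $\mathcal F$ is alternately $\mathscr M$-transformable.

*Proof.* If case (c) occurs with $\kappa=1$, put $\omega=e^{\pi\mathrm i/(2k)}$. Otherwise put $\omega=1$. Define
$$f^\omega(x)=\omega^{\varphi(x)}f(x).$$
On the support of $f$, the flux lies in $k\mathbb Z$, and a flip changes it by a multiple of $2k$. So $\omega^{2\varphi(x)}$ is a constant sign, and $f^\omega(\bar x)=\pm f^\omega(x)$.

Consider a pinning with four free corners. If it has a constant input, its corner function is a matchgate by (M1). In case (a), the factor $\omega^\varphi$ is a constant times a product of signs of corner variables. In case (b), it preserves singularity. In case (c), it multiplies $\kappa$ by $\omega^{\pm4\varphi_2}$, which makes $\kappa=-1$. By Lemmas 6.5 and 2.6, the corner function of $f^\omega$ is a matchgate.

It follows that $Hf^\omega\in\mathscr M$. This step is Kramers–Wannier duality, which we verify. Since $Z\in H\mathscr M$, we may multiply by $(-1)^{x_1}$ and assume that $f^\omega$ is invariant under complement. For such functions, the corner-function map gives the correspondences
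$$(=_n)\leftrightarrow\delta_{0\cdots0},\qquad e^{tZ_iZ_{i+1}}\leftrightarrow e^{tZ_i},\qquad e^{tX_{i+1}}\leftrightarrow e^{tX_iX_{i+1}} .$$
The signatures on the left lie in $H\mathscr M$. Now apply (M3).

The same argument works for $\omega^{-1}$. Hence Definition 2.2 holds with $T=H\operatorname{diag}(\omega^{-1},\omega)\,O$, where $O\in\{I,H\}$ is our change of basis. ∎

### 6.4 Two equal Ising layers

Assume case 3 of Lemma 6.3. We first extend its conclusion to all densities.

**(D)** Every density $R$ of an available signature on two adjacent wires is a multiple of some $h_\tau$, with $\tau\in[0,\infty]$.

Indeed, $R$ is diagonal in the basis $|I\rangle,|P\rangle,|Q\rangle,|C\rangle$. Also, $R^2=RR^{\mathsf T}$ lies in the Zariski closure of the multiples of test operators. So the eigenvalues of $R^2$ satisfy $w_P=w_Q$ and $w_Pw_Q=w_Iw_C$. The nonnegative eigenvalues of $R$ then satisfy the same equations.

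Group the inputs of a signature into consecutive pairs, called *bonds*. Give the four bond states the degrees $0,1,1,2$. A state is *extreme* if every bond is $|I\rangle$ or $|C\rangle$. We identify extreme states with words $\sigma\in\{0,1\}^r$.

**Lemma 6.9.** Every available $\Psi$ satisfies
$$\sum_s|\Psi(s)|^2\prod_it_i^{\deg s_i}=\Big(\sum_{\sigma\text{ extreme}}|\Psi(\sigma)|\prod_it_i^{\sigma_i}\Big)^2.\tag{2}$$

*Proof.* Fix positive algebraic values for all variables except $t_i$, and apply $h_{\sqrt{t_j}}$ to each other bond $j$. By (D), the left side has the form $(a+bt_i)^2$ with $a,b\ge0$.

So its square root on the positive orthant is affine in each variable separately, and is therefore a multiaffine polynomial. Its coefficients are nonnegative, as one sees by sending variables to 0 or infinity. Comparing the coefficients of $\prod t_i^{2\sigma_i}$ identifies them. ∎

**Lemma 6.10.** For $r\ge3$, no available signature has the form $|I\rangle^{\otimes r}+z$, where $z\ne0$ is a combination of states having no bond equal to $|I\rangle$.

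*Proof.* Let $c$ be the coefficient of $|C\rangle^{\otimes r}$. The right side of (2) is $(1+|c|\prod t_i)^2$. So $c\ne0$, and in every remaining term of $z$ all bonds have degree 1.

Glue the signature to its mirror along $r-2$ bonds, and rescale one bond by some $h_\tau$. Viewed as a map from one bond to three, the result is a *copy gate*. It sends $|I\rangle$ to $|I\rangle^{\otimes3}$ and $|C\rangle$ to $|C\rangle^{\otimes3}$, with coefficients of modulus 1.

Capping the two middle wires of adjacent bonds multiplies their matrices. On extreme states this is an *XOR gate*, with coefficients of constant modulus.

Let a row of extreme bonds record the differences of a row of bits. The copy gate replaces adjacent bits $a,b$ by $a,b,a,b$. The XOR gate deletes an interior bit. Together these operations duplicate interior bits and exchange adjacent ones.

Given any graph $G$, start with one bit per vertex and a dummy bit at each end. A planar circuit of polynomial size produces a row in which each edge of $G$ has its own pair of adjacent endpoint bits. Let $\Psi$ be the signature of this circuit, including its input bonds.

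Each extreme input produces one extreme output, with an amplitude of known constant modulus. Set $t_i=2$ on the output bonds assigned to edges, and $t_i=1$ elsewhere. The right side of (2) is then a known constant times
$$\Big(\sum_s2^{\operatorname{cut}(s)}\Big)^2.$$
The left side is the value of a planar grid: glue $\Psi$ to $\Psi^\dagger$ through the operators $h_{t_i}$. Taking a positive square root contradicts Theorem 2.4(2). ∎

**Lemma 6.11.** In case 3 of Lemma 6.3, $\mathcal F$ is $\mathscr M$-transformable.

*Proof.* Call a signature *Gaussian* if it is a matchgate in the eigenbasis of $C$. In that basis an edge is $=_2$ or $\ne_2$, up to diagonal factors. It therefore suffices to show that every available signature is Gaussian.

We first describe the available operators. On $2r$ wires, take the Jordan–Wigner operators
$$C_1\cdots C_{j-1}P_j,\qquad C_1\cdots C_{j-1}Q_j,$$
normalized to square to 1. Name them $\alpha_j,\beta_j$, exchanging the two names on alternate wires. Choosing their signs successively gives
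$$P_jP_{j+1}+Q_jQ_{j+1}=\mathrm i(\alpha_j\alpha_{j+1}+\beta_j\beta_{j+1}).$$
These are the two Ising layers familiar from the eight-vertex model [22].

The $h_\tau$ are scalar multiples of exponentials of these operators. Their commutators span the Lie algebra $\mathfrak{so}(2r)$ with basis $\alpha_j\alpha_l+\beta_j\beta_l$. The corresponding group is available, and it preserves Gaussian signatures by (M3).

Let $a_i^*,b_i^*$ be the creation operators of the two layers on bond $i$, with vacuum $|I\rangle^{\otimes r}$. The degree of a bond is its particle number. The Lie algebra contains
$$E_{ij}=a_i^*a_j^*+b_i^*b_j^* .$$
The extreme states span the weight spaces of weights $(\pm1,\dots,\pm1)$. The Weyl group can change any even number of these signs.

Suppose $f$ is available and not Gaussian, with the least number $r$ of bonds. By (D), an available binary is a multiple of $|I\rangle$ or $|C\rangle$, so $r\ge2$.

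By (2), some extreme coefficient of $f$ is nonzero. Use the Weyl group to arrange that this state has at most one bond $|C\rangle$. If it has one, capping all other bonds shows that the binary $C$ is available. Apply $C$ to that bond; this does not affect being Gaussian. We may thus assume that the vacuum coefficient is 1.

Apply $\exp(-\sum_{i<j}s_{ij}E_{ij})$, choosing the $s_{ij}$ to cancel the coefficients of all states $a_i^*a_j^*|I\rangle^{\otimes r}$. Now cap all bonds except $i,j$. By Lemma 6.1, the resulting signature is supported on
$$|I\rangle|I\rangle,\quad |P\rangle|P\rangle,\quad |Q\rangle|Q\rangle,\quad |C\rangle|C\rangle .$$
One of the middle two coefficients is zero. By (D), only the vacuum remains. If $r=2$, then $f$ is Gaussian, a contradiction.

Let $r\ge3$. Capping any one bond gives a Gaussian signature, by minimality. It has vacuum coefficient 1 and no terms with one or two particles. A pure spinor with vacuum coefficient 1 is the exponential of its two-particle part, so this signature is the vacuum.

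Hence $f=|I\rangle^{\otimes r}+z$, where no term of $z$ has a bond equal to $|I\rangle$. Since $f$ is not Gaussian, $z\neq0$. This contradicts Lemma 6.10. ∎

## 7 Proof of Main Theorem

Conditions 1 and 2 of Theorem 3.1 give tractability by matrix multiplication and Gaussian elimination. Conditions 3–5 give it by Lemma 2.3.

Conversely, suppose the problem is not #P-hard.

- In Case I, Theorem 4.1 gives condition 1, 3 or 4.
- In Case II, Lemmas 5.1 and 5.2 give condition 1 or 2.
- In Case III, Lemma 6.3 leaves three alternatives. Lemmas 6.4, 6.8 and 6.11 give conditions 2, 5 and 4, respectively.

This proves Theorem 3.1. ∎

For Corollary 3.2, use the even-coloring transformation of [4, 10]. Compare each orientation with the one that keeps the black faces on its left, and record on each edge whether they agree. At each vertex this adds $0101\cdots$ or its complement to the input. By arrow reversal symmetry, the two choices give the same signature. The transformed set is nonnegative and reflection-closed, and its Holant value equals the original partition function. ∎
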